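\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\real}{{\mathbb R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Isometric immersions of negatively curved cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isometric immersions into $\real^3$ of complete ends with pinched negative curvature and bounded geometry. An immersed end of this kind is known to have finite area. We prove the converse: every such end of finite area can be isometrically embedded near infinity, and has an isometric immersion of each positive winding number. When the gradient of the curvature satisfies an explicit bound, these are its only isometric immersions, although nothing is prescribed on the boundary or at infinity. In particular, every complete end of curvature $-1$ in $\real^3$ covers an end of the pseudosphere. An example shows that some bound on the gradient is needed.
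\end{abstract}

\maketitle

\section{Introduction}
Hilbert \cite{hilbert} proved that no complete surface in $\real^3$ has Gauss curvature $K=-1$, and Efimov \cite{efimov} reached the same conclusion for $K\le -a^2<0$. A single complete end is not excluded, as the pseudosphere shows. The form that Efimov's theorem takes on an end was found by G\'alvez, Mart\'inez and Teruel \cite{gmt} and by Mendon\c{c}a \cite{mendonca}: \emph{a complete surface with compact boundary and $K\le -a^2$, isometrically immersed in $\real^3$, has finite area.} In \cite{gmt} it is also shown that each end is asymptotic to a half-line. These necessary conditions leave two questions open. Which ends of finite area can be immersed, and in how many ways? The first is the version for ends of Yau's problem \cite{yau} of finding sufficient conditions for realizing a complete negatively curved surface in $\real^3$.

Here we answer the first question for ends of pinched curvature and bounded geometry, and the second when the curvature also varies slowly. The Gauss--Codazzi equations are hyperbolic, so one expects their solutions to depend on arbitrary functions, as they do on a thin annulus. On a cusp with slowly varying curvature they do not. We regard the limit of the shrinking horocycles as a singular initial curve, and find that the only Cauchy datum it can carry is a constant. The surface closes up for a discrete set of values of this constant.

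\subsection{Main results}
A \emph{cusp} is a complete end of finite area with $-b^2\le K\le -a^2<0$, on which all covariant derivatives of $K$ are bounded (Definition \ref{cuspdef}). Theorem \ref{existthm} gives, for every cusp and every integer $m\ge1$, an isometric immersion $f_m$ of a neighbourhood of infinity. Its cross-sections are locally convex plane curves of rotation index $m$, and $f_1$ is an embedding. Under these curvature bounds, therefore, an end can be immersed if and only if it has finite area (Corollary \ref{iffcor}).

Theorem \ref{shapethm} describes an \emph{arbitrary} isometric immersion of a cusp: both asymptotic directions become radial, at the rate at which the horocycles shrink. We use this to prove Theorem \ref{uniquethm}. It implies that, if
\[
|\nabla K|\le c\,|K| \quad\text{with}\quad c<4a,
\]
then every isometric immersion agrees near infinity with one of the $f_m$, up to an isometry of $\real^3$. Such a cusp has exactly one isometric embedding near infinity. For $K=-1$, the only complete ends are those of the pseudosphere and its coverings (Corollary \ref{pseudocor}).

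Section \ref{examplesection} contains two applications. We list all isometric immersions of a complete negatively curved metric of revolution with one such cusp. This yields complete embedded surfaces with $K<0$ that are determined by their metrics among all embeddings. We then give a cusp with $K$ arbitrarily close to $-1$ and $|\nabla K|\le17|K|$ that has a continuum of non-congruent embeddings.

\subsection{Concluding remarks}
The global existence theorems for negative curvature that we know of concern simply connected domains. They include the results of Poznyak and Shikin on strips and horodiscs (see \cite{rozendorn}), and those of Hong \cite{hong} and of Cao, Han, Huang and Wang \cite{chhw} on planes with decaying curvature; see \cite{li} for recent work on weak solutions. An immersion of a horodisc need not descend to the cusp that it covers. Saddle horns were studied extrinsically by Verner (see \cite{rozendorn}), and the qualitative part of Lemma \ref{axislemma} is contained in \cite{gmt}. We know of no earlier uniqueness theorem for cusps, even when $K=-1$. The situation in $\real^4$ is quite different: there Guimar\~aes \cite{guimaraes} changes the winding number of a pseudosphere across a compact annulus.

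The Riemann invariants that we use are a rescaling of those of Rozhdestvenskii \cite{rozh} and Poznyak (see \cite{hanhong}). The area argument in Lemma \ref{transportlemma} is in the tradition of the classical proofs of Hilbert's theorem, and the contraction in Section \ref{uniquesection} follows Doeblin's argument for Markov processes.

All metrics and maps are smooth. We do not claim that the constant $4$ is optimal, and we do not treat ends on which $K$ tends to zero or has unbounded derivatives.

\section{Cusps and their Gauss--Codazzi equations}
The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Horocyclic coordinates}
\begin{definition}\label{cuspdef}
A \emph{cusp} is the surface $M=[0,\infty)\times\real/2\pi{\mathbb Z}$ with a metric $g=\dd\rho^2+G(\rho,\sigma)^2\dd\sigma^2$ of finite area such that
\begin{equation}\label{bounds}
-b^2\le K\le -a^2<0,\qquad \sup|\nabla^jK|<\infty\quad\text{for all }j.
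\end{equation}
A \emph{subcusp} is a set $\{\rho\ge\rho_0\}$.
\end{definition}
It is standard that a finite area end of a complete surface satisfying \eqref{bounds} has a neighbourhood of this form. The neighbourhood is the quotient of a horodisc by a parabolic isometry \cite{eberlein}, and $-\rho$ is a Busemann function, which is smooth by the stable manifold theorem.

Set
\[
k=\sqrt{-K},\qquad L=\log k,\qquad \kappa=-G_\rho/G,\qquad e_1=\partial_\rho,\qquad e_2=G^{-1}\partial_\sigma .
\]
Then $G_{\rho\rho}=k^2G$, the frame is parallel along $e_1$, and
\begin{equation}\label{structure}
\kappa_\rho=\kappa^2-k^2,\qquad \nabla_{e_2}e_1=-\kappa e_2,\qquad \nabla_{e_2}e_2=\kappa e_1,\qquad [e_1,e_2]=\kappa e_2 .
\end{equation}
We call a function \emph{negligible} if it and each of its $\sigma$-derivatives is $O(e^{-n\rho})$ for every $n$.

\begin{lemma}\label{coordlemma}
We have $a\le\kappa\le b$. After a change of the coordinate $\sigma$, the $\sigma$-derivatives of $\log G$, $\kappa$, $L$ and $L_\rho$ are negligible.
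\end{lemma}
\begin{proof}
Since $G$ is strictly convex in $\rho$ and the area is finite, $\kappa>0$. By \eqref{structure}, $\kappa$ would blow up if it ever exceeded $b$, and would become negative if it were ever less than $a$.

We show by induction that $\kappa_j:=e_2^j\kappa$ is bounded. If $\kappa_0,\dots,\kappa_{j-1}$ are bounded, then so is $e_2^jK$, and \eqref{structure} gives $\partial_\rho\kappa_j=(j+2)\kappa\kappa_j+O(1)$. That is,
\[
\partial_\rho(G^{j+2}\kappa_j)=O(G^{j+2}).
\]
Thus $G^{j+2}\kappa_j=G^{j+1}\partial_\sigma\kappa_{j-1}$ converges uniformly as $\rho\to\infty$. If the limit were non-zero on an interval, $\kappa_{j-1}$ would be unbounded. So the limit is zero, and integrating from infinity shows that $\kappa_j$ is bounded.

Let $u$ be one of $\kappa$, $L$, $L_\rho$. All the $e_2^ju$ are now bounded. For $j\ge1$, the function $e_2^ju$ has a zero on each horocycle $\{\rho=\text{const}\}$, and the horocycle has length $O(e^{-a\rho})$. Hence $\max|e_2^ju|\le Ce^{-a\rho}\max|e_2^{j+1}u|$ on it. By iteration, $e_2^ju=O(e^{-n\rho})$ for all $n$.

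Next, $\partial_\sigma^ju$ is a combination of the $G^ie_2^iu$, $1\le i\le j$, with coefficients polynomial in the $\partial_\sigma^l\log G$, $1\le l<j$. Also $\partial_\rho\partial_\sigma^j\log G=-\partial_\sigma^j\kappa$. By induction, all $\sigma$-derivatives of $\log G$ are bounded, $u_\sigma$ is negligible, and $(\log G)_\sigma-w'(\sigma)$ is negligible for some smooth periodic function $w$. We take the new $\dd\sigma$ to be a constant multiple of $e^{w}\dd\sigma$.
\end{proof}

We fix this coordinate, and write $\eps=\eps(\rho)$ for the length of the horocycle. Then $c\eps\le G\le C\eps$ and $a\le-\eps'/\eps\le b$.

\subsection{The equations for the asymptotic directions}
Let $f$ be an isometric immersion into $\real^3$, with unit normal $N$ and second fundamental form $\II$. In asymptotic coordinates $(x,y)$, the Gauss equation says that $\II=\pm2k\sqrt{\det g}\,\dd x\,\dd y$. The Codazzi equations then become $L_x=-2\Gamma^2_{12}$ and $L_y=-2\Gamma^1_{12}$, or
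\begin{equation}\label{codazzi}
\nabla_{\partial_y}\partial_x=-\tfrac12\,(L_y\,\partial_x+L_x\,\partial_y).
\end{equation}
Let $X_i=\cos\theta_i\,e_1+\sin\theta_i\,e_2$, for $i=1,2$, be the unit vectors along $\partial_x$ and $\partial_y$. The components of \eqref{codazzi} normal to $X_1$ and to $X_2$ are
\begin{equation}\label{angles}
\begin{aligned}
X_2\theta_1&=\kappa\sin\theta_2+\tfrac12(X_1L)\sin(\theta_1-\theta_2),\\
X_1\theta_2&=\kappa\sin\theta_1+\tfrac12(X_2L)\sin(\theta_2-\theta_1).
\end{aligned}
\end{equation}

Where both asymptotic directions are transverse to the horocycles, they are spanned by
\[
D_1=\partial_\rho+kP\,\partial_\sigma,\qquad D_2=\partial_\rho-kQ\,\partial_\sigma,
\]
labelled so that $W:=P+Q>0$. Substituting $\tan\theta_1=kGP$ and $\tan\theta_2=-kGQ$ in \eqref{angles} gives
\begin{equation}\label{system}
\begin{aligned}
D_2P&=\gamma\,(P-Q)-\mu P^2Q+\tfrac12k_\sigma PW+\nu PQ,\\
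D_1Q&=\gamma\,(Q-P)-\mu PQ^2-\tfrac12k_\sigma QW-\nu PQ,
\end{aligned}
\end{equation}
where
\[
\gamma=\kappa-\tfrac12L_\rho,\qquad \mu=-G_\rho G_{\rho\rho}=O(\eps^2),\qquad \nu=k\,(\log kG)_\sigma .
\]
All the coefficients are bounded together with their $\sigma$-derivatives, and $k_\sigma$ and $\nu$ are negligible. Up to sign,
\begin{equation}\label{sff}
\II=\frac{2G}{W}\,(\dd\sigma-kP\,\dd\rho)(\dd\sigma+kQ\,\dd\rho).
\end{equation}
Conversely, for any solution of \eqref{system} with $W>0$, the form \eqref{sff} satisfies the Gauss--Codazzi equations. It determines an isometric immersion of the universal cover. Two immersions are congruent if and only if they have the same $P$ and $Q$.

\section{Immersions with prescribed data at infinity}
\subsection{The Cauchy problem at infinity}
\begin{lemma}\label{cauchylemma}
Let $P_0$ and $Q_0$ be smooth functions on a subcusp, bounded together with each of their $\sigma$-derivatives, that satisfy \eqref{system} up to negligible errors. Then, on a smaller subcusp, \eqref{system} has a smooth solution that differs negligibly from $(P_0,Q_0)$. Any solution that equals $(P_0,Q_0)+O(e^{-n\rho})$ for every $n$ coincides with this one near infinity.
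\end{lemma}
\begin{proof}
For $U=(P-P_0,Q-Q_0)$ the system has the form
\[
(\partial_\rho+\lambda_i(U)\,\partial_\sigma)\,U_i=H_i(U)+F_i,\qquad i=1,2 .
\]
Here $F$ is negligible, $\lambda_i$ is affine in $U$, and $H_i$ is a polynomial without constant term. The coefficients of $\lambda_i$ and $H_i$ are bounded together with each of their $\sigma$-derivatives.

Solve towards decreasing $\rho$ with $U=0$ at $\rho=T$. By the standard theory of quasilinear hyperbolic systems, a smooth solution exists as long as its $C^1$ norm stays bounded. Write $\|\cdot\|_j$ for the $C^j$ norm in $\sigma$. While $\|U\|_1\le1$, differentiation and the interpolation inequalities give
\[
|(\partial_\rho+\lambda_i\partial_\sigma)\,\partial_\sigma^jU_i|\le C_j\|U\|_j+\|F\|_j .
\]
Integrating along characteristics and applying Gronwall's inequality, with a larger $C_j$,
\[
\|U(\rho)\|_j\le C_j\int_\rho^\infty e^{C_j(s-\rho)}\,\|F(s)\|_j\,\dd s .
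\]
The right hand side is independent of $T$, and is $O(e^{-n\rho})$ for every $n$. Choose $\rho_1$ so that, for $j=1$, it is at most $1/2$ on $[\rho_1,\infty)$. Then the solution exists on $[\rho_1,T]$ for every $T$. The equations bound the $\rho$-derivatives locally, so a subsequence converges smoothly, as $T\to\infty$, to a negligible solution $U$.

If $\tilde U$ is another bounded solution, then $V=\tilde U-U$ satisfies $|(\partial_\rho+\lambda_i(\tilde U)\partial_\sigma)V_i|\le C|V|$, because $U_\sigma$ is bounded. Hence
\begin{equation}\label{gronwall}
\|V(\rho)\|_0\le e^{C(T-\rho)}\|V(T)\|_0,
\end{equation}
and the last assertion follows on letting $T\to\infty$.
\end{proof}

For a real number $m>0$, consider
\begin{equation}\label{model}
P_0=Q_0=(m^2-G_\rho^2)^{-1/2}.
\end{equation}
We have $\partial_\rho P_0=-\mu P_0^3$, and $\partial_\sigma P_0$ is negligible. So the lemma applies, and we denote the resulting solution by $(P_m,Q_m)$.

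\subsection{The closing condition}
An immersed cusp has \emph{winding number} $m$ if some height function tends to $+\infty$ along it, and each sufficiently high level set is one closed plane curve with non-vanishing curvature and rotation index $\pm m$. Such a curve is simple exactly when $m=1$. Thus the cusp is embedded near infinity exactly when $m=1$.

\begin{lemma}\label{closinglemma}
Let $(P,Q)$ solve \eqref{system} on a subcusp, with $W>0$, and suppose that $P,Q\to1/m$ uniformly, where $m>0$. The associated immersion descends to the subcusp if and only if $m$ is an integer. In that case it has winding number $m$.
\end{lemma}
\begin{proof}
Regard $(e_1,e_2,N)$ as a frame in $\real^3$, defined on the universal cover. By \eqref{sff}, both $\partial_\rho e_1$ and $\partial_\sigma e_1$ are $O(\eps)$, and
\[
\partial_\sigma e_2=\frac2W N+O(\eps),\qquad \partial_\sigma N=-\frac2W e_2+O(\eps),\qquad \frac2W\to m .
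\]
The holonomy of the frame around a horocycle therefore tends to a rotation through $2\pi m$. Its conjugacy class does not depend on $\rho$, since it is that of the linear part of the monodromy of $f$. So the linear part is trivial if and only if $m$ is an integer. The monodromy is then a translation, of length at most $\eps(\rho)$ for every $\rho$, and hence is the identity.

In this case $e_1=A+O(\eps)$ for a constant unit vector $A$. The function $h=\langle f,A\rangle$ has $h_\rho\to1$, so its high level sets are graphs over the $\sigma$-circle. Their unit tangent is $e_2+O(\eps)$. This is not an asymptotic direction, so their curvature does not vanish, and it turns $m$ times about $A$.
\end{proof}

Applying this to $(P_m,Q_m)$, we obtain:
\begin{theorem}\label{existthm}
For every cusp and every integer $m\ge1$, there is an isometric immersion $f_m$ of a subcusp into $\real^3$ with winding number $m$. On a suitable subcusp, $f_1$ is a proper embedding.
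\end{theorem}

Together with the theorem of \cite{gmt,mendonca} quoted in the introduction, this gives:
\begin{corollary}\label{iffcor}
Consider an end of a complete surface satisfying \eqref{bounds}. It has a neighbourhood that can be isometrically immersed in $\real^3$ if and only if it has a neighbourhood of finite area. In that case it has a neighbourhood that can be isometrically embedded.
\end{corollary}

\section{The shape of an arbitrary immersed cusp}
In this section $f$ is any isometric immersion of a cusp, and constants may depend on $f$. We want to show that $P$ and $Q$ are defined and bounded near infinity. At the outset we have no bound on $\II$, and the asymptotic curves might turn back or close up.

\subsection{The axis}
\begin{lemma}\label{axislemma}
After a translation of $f$, there is a unit vector $A$ such that $h=\langle f,A\rangle$ and $\psi=\langle N,A\rangle$ satisfy
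\[
|f-hA|\le C\eps,\qquad |\psi|\le C\eps,\qquad |h-\rho|\le C .
\]
\end{lemma}
\begin{proof}
As $K<0$, height functions have no interior local extrema. So the image of any band between two horocycles lies in the convex hull of the image of its boundary.

The image of a band $\{|\rho-r|\le1\}$ has diameter at least $\sqrt{c_0}$, where $1/c_0=2\max(1,b)$. This is the maximum principle argument of \cite{jk}. If the diameter were smaller, then, with $q=f(r,0)$, the function $|f-q|^2-c_0(\rho-r)^2$ would have an interior maximum. At that point
\[
2g+2\langle f-q,N\rangle\,\II\le c_0\nabla^2(\rho-r)^2\le g,
\]
so $\II$ would be definite.

Put $q_j=f(2j,0)$ and $\eps_j=\eps(2j)$. By the convex hull property, the image of $\{2j\le\rho\le2j+2\}$ lies within $\eps_j$ of the segment $[q_j,q_{j+1}]$. Hence $c\le|q_{j+1}-q_j|\le2$ for large $j$. Likewise $q_{j+1}$ lies within $\eps_j$ of $[q_j,q_{j+2}]$, so the polygon $(q_j)$ turns through an angle $O(\eps_j)$ at $q_{j+1}$. Since $\sum_{i\ge j}\eps_i\le C\eps_j$, the directions of its edges converge to a unit vector $A$, with error $O(\eps_j)$. The projections of its vertices to $A^\perp$ converge at the same rate. This proves the first estimate. It also gives $\langle q_{j+1}-q_j,A\rangle\ge c$ for large $j$, so that $h\to\infty$.

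Now let $2j\le\rho(p)\le2j+2$, with $j$ large. On the annulus $B=\{2j-2\le\rho\le2j+4\}$, for one choice of sign,
\[
u:=\pm\langle f-f(p),N(p)\rangle=|\psi(p)|\,(h-h(p))+O(\eps_j).
\]
We have $h-h(p)\le-c$ on one boundary circle of $B$ and $h-h(p)\ge c$ on the other. If $|\psi(p)|/\eps_j$ were large, $u$ would be negative on the first circle and positive on the second. As $u$ has no interior extrema, each of the sets $\{u>0\}$ and $\{u<0\}$ would be connected. But $p$ is a non-degenerate saddle point of $u$. We would obtain two closed curves that cross transversally at $p$ and meet nowhere else, which is impossible in an annulus. This proves the second estimate.

Finally, $h\le\rho+C$, because $|\nabla h|\le1$. Therefore $|\nabla h|^2=1-\psi^2\ge1-Ce^{-2ah}$. The descending gradient line of $h$ from $p$ thus reaches a fixed compact set within length $h(p)+C$, and so $\rho\le h+C$.
\end{proof}

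\subsection{The asymptotic curves}
After passing to a double cover, we may assume that the unit asymptotic fields $X_1$ and $X_2$ are globally defined. We work on a subcusp where $\eps$ is sufficiently small. Let $E_1=\nabla h/|\nabla h|$, complete it to a positive orthonormal frame, and write
\[
X_i=\cos\alpha_i\,E_1+\sin\alpha_i\,E_2 .
\]
The shape operator takes $X_i$ to a vector of length $k$ orthogonal to $X_i$. Since $\nabla^2h=\psi\,\II$, it follows that
\begin{equation}\label{extrinsic}
|\nabla_{X_i}E_1|\le C\eps,\qquad X_ih=\cos\alpha_i+O(\eps^2),\qquad X_i(\arcsin\psi)=\pm k\sin\alpha_i .
\end{equation}
Integrating the last equation by parts, we get, for any function $w$ on an $X_i$-arc of length at most $1$,
\begin{equation}\label{parts}
\Big|\int w\sin\alpha_i\,\dd s\Big|\le C\eps\,\|w\|_{C^1}.
\end{equation}
By \eqref{codazzi} and \eqref{extrinsic},
\begin{equation}\label{lipschitz}
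|X_2\alpha_1|+|X_1\alpha_2|\le C,\qquad \big|X_2\log|\partial_x|\big|+\big|X_1\log|\partial_y|\big|\le C .
\end{equation}
The second bound and the usual continuation argument give a $\delta_0>0$ with the following property. An $X_1$-arc and an $X_2$-arc from the same point, of lengths at most $\delta\le\delta_0$, span an asymptotic rectangle whose coordinate arcs have length at most $2\delta$.

The first lemma says that, where $X_1$ is not vertical, the $X_2$-curve gains height.
\begin{lemma}\label{climblemma}
There are constants $c_1\in(0,1)$ and $C_1$ with the following property. Suppose that $\sin(\alpha_1-\alpha_2)>0$ and that $\eta:=\sin\alpha_1(q)\ge C_1\sqrt{\eps(q)}$. Then $h$ increases by at least $\delta/25$ along the $X_2$-arc $\Gamma$ of length $\delta=c_1\eta$ starting at $q$.
\end{lemma}
\begin{proof}
We choose $c_1$ small, and then $C_1$ large. Let $\alpha=\alpha_1(q)$, and follow $X_1$ from $q$. As long as $|\alpha_1-\alpha|\le\eta/2$, we have $\sin\alpha_1\ge\eta/2$. By \eqref{parts}, within length $C\eps/\eta\le\delta$ we reach a point $q'$ at which $\alpha'=\alpha_1(q')$ satisfies $|\alpha'-\alpha|=\eta/2$.

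Consider the rectangle spanned by $qq'$ and $\Gamma$. The inequality $\sin(\alpha_1-\alpha_2)>0$ holds on $\Gamma$ and on the opposite side. By \eqref{lipschitz} this gives, along $\Gamma$,
\[
\sin(\alpha-\alpha_2)\ge-C\delta,\qquad \sin(\alpha'-\alpha_2)\ge-C\delta .
\]
The absolute values of these two sines add up to at least $\sin(\eta/2)\ge\eta/3$. So the sines themselves add up to at least $\eta/3-4C\delta\ge\eta/4$. Integrating, and using \eqref{parts},
\[
(\sin\alpha+\sin\alpha')\int_\Gamma\cos\alpha_2\,\dd s\ \ge\ \frac{\eta\delta}{4}-C\eps\ \ge\ \frac{\eta\delta}{8}.
\]
As $0<\sin\alpha+\sin\alpha'\le3\eta$, the integral is at least $\delta/24$. Now apply \eqref{extrinsic}.
\end{proof}

Give $X_2$ either orientation, and parametrize the $X_2$-curve from a point $p$ by arc length $s\ge0$. We say that it \emph{climbs} on an interval $[0,S]$ if $h(s)\ge h(p)+s/25-2$ there. Continue the first integral $x$ of $X_2$ along the curve, and set
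\[
\xi=\sqrt k\,\partial_x=\xi_1E_1+\xi_2E_2,
\]
scaled so that $\xi(0)=X_1(p)$. Thus $\xi_2=|\xi|\sin\alpha_1$.

\begin{lemma}\label{transportlemma}
There is a constant $C_2$ such that the following hold whenever $\rho(p)$ is large.
\begin{enumerate}
\item If the curve from $p$ climbs on $[0,S]$, then on this interval
\[
|\xi(s)|\le C_2(1+s),\qquad |\xi_2(s)-\sin\alpha_1(p)|\le C_2\,\eps(p).
\]
\item If the curves from all points near $p$ climb on $[0,\infty)$, then $|\sin\alpha_1(p)|\le C_2\,\eps(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equation \eqref{codazzi} says that $\nabla_{X_2}\xi=-\frac12(\xi L)X_2$. In components,
\begin{align*}
\xi_2'&=-\tfrac12(\xi L)\sin\alpha_2+O(\eps|\xi|),\\
(\sqrt k\,\xi_1)'&=\tfrac12\sqrt k\,(E_2L)\,(\xi_1\sin\alpha_2-\xi_2\cos\alpha_2)+O(\eps|\xi|).
\end{align*}
On an interval of length $1$, both $|\xi|$ and $\eps$ vary by bounded factors, and the coefficients of $\sin\alpha_2$ have $C^1$ norm $O(|\xi|)$. Put $J(s)=\eps(p)+\int_0^s\eps|\xi|$. Summing \eqref{parts} over such intervals gives
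\[
|\xi_2(s)-\xi_2(0)|\le CJ(s),\qquad |\xi_1(s)|\le C\Big(1+J(s)+\int_0^s|\xi_2|\Big).
\]
So $|\xi(s)|\le C(1+s)$ as long as $J\le1$. On a climbing curve $\eps(s)\le C\eps(p)e^{-as/25}$, because $|h-\rho|\le C$. Hence $J\le C\eps(p)$ as long as $J\le1$. For $\eps(p)$ small this holds on all of $[0,S]$, which proves (1).

For (2), suppose that $|\sin\alpha_1|>C_2\eps$ at $p$, and hence on a short compact $X_1$-arc $\Sigma$ through $p$. Along each $X_2$-curve from $\Sigma$, the same estimates show that $\xi_2$ converges exponentially fast, and by (1) its limit is not zero. Moreover $\int_0^S\xi_1\sin\alpha_2\,\dd s$ is bounded, by \eqref{parts}, while $\int_0^S\cos\alpha_2\,\dd s=h(S)+O(1)\to\infty$. Therefore
\[
\int_0^\infty|\xi\wedge X_2|\,\dd s=\int_0^\infty|\xi_1\sin\alpha_2-\xi_2\cos\alpha_2|\,\dd s=\infty .
\]
The integrand is comparable to the Jacobian of the map $\Sigma\times[0,\infty)\to M$ given by the flow of $X_2$. This map has bounded multiplicity. Indeed, the times at which a curve from $\Sigma$ returns to $\Sigma$ are bounded above, because it climbs, and are uniformly separated, by transversality. So $M$ has infinite area, a contradiction.
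\end{proof}

\begin{theorem}\label{shapethm}
For any isometric immersion of a cusp into $\real^3$, we have $|\sin\theta_i|\le C\eps$ for $i=1,2$. Consequently $P$ and $Q$ are defined and bounded on a subcusp.
\end{theorem}
\begin{proof}
We first show that $\sin\alpha_1\to0$ uniformly. Fix $\eta_*>0$, and suppose that $|\sin\alpha_1(p)|>\eta_*$, with $\rho(p)$ large in terms of $\eta_*$. Orient the two fields so that $\sin\alpha_1(p)>0$ and $\sin(\alpha_1-\alpha_2)>0$. Along the $X_2$-curve from $p$, put
\[
s_0=0,\qquad s_{j+1}=s_j+c_1\sin\alpha_1(s_j).
\]
Suppose that $h(s_i)\ge h(p)+s_i/25$ for $i\le j$. Then the curve climbs on $[0,s_j]$, and Lemma \ref{transportlemma}(1) gives
\[
\sin\alpha_1(s_j)\ \ge\ \frac{\eta_*}{2C_2(1+s_j)}\ \ge\ C_1\sqrt{\eps(s_j)} .
\]
The second inequality holds because $\eps(s_j)\le C\eps(p)e^{-as_j/25}$. Lemma \ref{climblemma} now gives $h(s_{j+1})\ge h(p)+s_{j+1}/25$. The first inequality forces $s_j\to\infty$, so the curve climbs on $[0,\infty)$. The same is true for all points near $p$, and this contradicts Lemma \ref{transportlemma}(2).

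By symmetry, $\sin\alpha_2\to0$ as well. Near infinity we can therefore orient both fields so that $\cos\alpha_i\ge1/2$. Then all asymptotic curves climb, and Lemma \ref{transportlemma}(2), applied to each family, gives $\alpha_i=O(\eps)$.

It remains to estimate the angle $\beta=\theta_i-\alpha_i$ from $e_1$ to $E_1$. Along the $X_2$-curve from $p$, equations \eqref{structure} and \eqref{extrinsic} give
\[
\beta'=\kappa\sin\theta_2+O(\eps)=\kappa\sin\beta+O(\eps(p)).
\]
If the distance from $\beta(p)$ to $2\pi{\mathbb Z}$ exceeded a large multiple of $\eps(p)$, then eventually $\cos\beta$ would stay below $-1/2$. From then on $\rho'=\cos(\beta+\alpha_2)\le-1/4$, which is impossible on a climbing curve. So $\theta_i=O(\eps)$ modulo $2\pi$. The last statement follows from $kG\ge c\eps$.
\end{proof}

\section{Uniqueness}\label{uniquesection}
When $\gamma>0$, the system \eqref{system} averages $P$ and $Q$ as $\rho$ decreases. A bounded solution has been averaged for an infinitely long time, and we shall see that this determines it up to one constant. Since $\kappa\ge a$ and $|\nabla L|=|\nabla K|/(2|K|)$, the hypothesis below holds whenever $|\nabla K|\le c|K|$ with $c<4a$.

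\begin{theorem}\label{uniquethm}
Let $M$ be a cusp on which
\begin{equation}\label{slow}
\liminf_{\rho\to\infty}\ \min_\sigma\ \big(\kappa-\tfrac12L_\rho\big)>0 .
\end{equation}
Then any isometric immersion of a subcusp into $\real^3$ is congruent, on a smaller subcusp, to $f_m$ for exactly one integer $m\ge1$. Any isometric embedding is congruent to $f_1$ near infinity.
\end{theorem}
\begin{proof}
By Theorem \ref{shapethm} we have a bounded solution $(P,Q)$ of \eqref{system}, with $W>0$. Throughout, $\rho$ is large.

\emph{Change of unknowns.} Let $\Phi(z)=z\,(1+G_\rho^2z^2)^{-1/2}$, and put $u=\Phi(P)$ and $v=\Phi(Q)$. We have $\Phi_\rho=\mu z^3\Phi_z$. Up to terms with a negligible factor, \eqref{system} therefore gives $D_2u=\Phi_z(P)(\gamma+\mu P^2)(P-Q)$, and similarly for $v$. By \eqref{slow} we can write
\begin{equation}\label{uv}
|D_2u-\gamma_1(u-v)|\le r(\rho),\qquad |D_1v-\gamma_2(v-u)|\le r(\rho),
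\end{equation}
where the $\gamma_i$ are continuous, $c\le\gamma_i\le C$, and $r=O(e^{-n\rho})$ for every $n$. Set $R(\rho)=\int_\rho^\infty r$.

\emph{A conservation law.} Adding the two equations \eqref{system} leads to
\[
\Big(\frac1W\Big)_\rho+\Big(\frac{kP}W\Big)_\sigma=\frac{\zeta}{W},\qquad \zeta=\mu PQ+\tfrac12k_\sigma W=O(\eps^2).
\]
Hence $I(\rho)=\int_0^{2\pi}\dd\sigma/W$ lies between two positive constants. On the universal cover, let $\sigma_-(\rho)\le\sigma_+(\rho)$ be the $D_2$-curve and the $D_1$-curve issuing from a point $p$. For any function $V$,
\begin{equation}\label{cone}
\frac{\dd}{\dd\rho}\int_{\sigma_-}^{\sigma_+}V\,\frac{\dd\sigma}W=(kV)\big|_{\sigma_-}+\int_{\sigma_-}^{\sigma_+}(D_1V+\zeta V)\,\frac{\dd\sigma}W .
\end{equation}
Take $V=1$. While $\sigma_+-\sigma_-\le2\pi$, the integral on the left is at most $I$, and its derivative is at least $a/2$. So $\sigma_+-\sigma_-$ reaches $2\pi$ before $\rho=\rho(p)+\tau$, for a constant $\tau$. It stays above $2\pi$ afterwards, because its derivative is $kW>0$ whenever it equals $2\pi$.

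\emph{Contraction.} Let $\ell_-(\rho)$ and $\ell_+(\rho)$ be the least and the greatest of the values of $u$ and $v$ on a horocycle, and let $\Omega=\ell_+-\ell_-$. Fix $\rho_0$, put $T=\rho_0+\tau+2$, and on $[\rho_0,T]$ consider
\[
U=u-\ell_-(T)+R,\qquad V=v-\ell_-(T)+R .
\]
These are non-negative at $\rho=T$. By \eqref{uv}, $D_2U\le\gamma_1(U-V)$ and $D_1V\le\gamma_2(V-U)$. Thus
\begin{equation}\label{duhamel}
U(p)\ge\int_{\rho(p)}^T\gamma_1e^{-\int\gamma_1}\,V\,\dd\rho,\qquad
V(p)\ge\int_{\rho(p)}^T\gamma_2e^{-\int\gamma_2}\,U\,\dd\rho,
\end{equation}
where the integrals are taken from $p$ along $\sigma_-$ and $\sigma_+$ respectively. Gronwall's inequality for the negative parts shows that $U,V\ge0$.

Let $\rho_0\le\rho(p)\le\rho_0+1$, and let $Y(\rho)$ be the integral on the left of \eqref{cone}, for this $V$. Then
\[
Y'\le b\,V\big|_{\sigma_-}+CY-c\int_{\sigma_-}^{\sigma_+}U\,\frac{\dd\sigma}W,\qquad Y(\rho(p))=0,\qquad Y(T)\ge0 .
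\]
For $\rho\ge T-1$ the interval $[\sigma_-,\sigma_+]$ covers the circle. Integrating, and using the first inequality in \eqref{duhamel}, we find
\[
\Lambda(U):=\int_{T-1}^T\int_0^{2\pi}U\,\frac{\dd\sigma\,\dd\rho}W\ \le\ C\int_{\rho(p)}^TV\big|_{\sigma_-}\,\dd\rho\ \le\ C\,U(p).
\]
By the second inequality in \eqref{duhamel}, we also have $V\ge c\Lambda(U)$ at $\rho=\rho_0$. Hence
\[
\ell_-(\rho_0)-\ell_-(T)+R(\rho_0)\ge c\,\Lambda(U).
\]
The same argument applies to $(-u,-v)$. With $\tilde U=\ell_+(T)-u+R$, it gives
\[
\ell_+(T)-\ell_+(\rho_0)+R(\rho_0)\ge c\,\Lambda(\tilde U).
\]
Now $U+\tilde U\ge\Omega(T)$, and $I$ is bounded below. Adding the two inequalities, we obtain a $\delta\in(0,1)$, independent of $\rho_0$, such that
\[
\Omega(\rho_0)\le(1-\delta)\,\Omega(\rho_0+\tau+2)+2R(\rho_0).
\]
Since $\Omega$ is bounded, iteration yields $\Omega\le2R/\delta$.

\emph{Conclusion.} The proof that $U,V\ge0$ works for any $T\ge\rho_0$. It gives $\ell_-(T)\le\ell_-(\rho_0)+R(\rho_0)$, and similarly $\ell_+(T)\ge\ell_+(\rho_0)-R(\rho_0)$. Together with $\Omega=O(R)$, this shows that $u$ and $v$ both equal $\ell+O(R)$ for a constant $\ell$. We have $\ell>0$, because $W\to2\ell$ and $I$ is bounded. Put $m=1/\ell$. Inverting $\Phi$, we see that $P$ and $Q$ differ from \eqref{model} by $O(R)$. By Lemma \ref{cauchylemma}, $(P,Q)=(P_m,Q_m)$ near infinity. By Lemma \ref{closinglemma}, $m$ is an integer and is the winding number.
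\end{proof}

If $G$ does not depend on $\sigma$, then \eqref{model} is an exact solution, and $f_m$ is the surface of revolution
\begin{equation}\label{revolution}
f_m=\frac1m\Big(G\cos m\sigma,\ G\sin m\sigma,\ \int\sqrt{m^2-G_\rho^2}\,\dd\rho\Big).
\end{equation}
For $G=e^{-\rho}$ this is an end of the pseudosphere, traversed $m$ times.

\begin{corollary}\label{pseudocor}
Let $f$ be an isometric immersion into $\real^3$ of a complete surface with compact boundary and $K=-1$. On a neighbourhood of each end, $f$ is a finite covering of an end of a pseudosphere.
\end{corollary}
\begin{proof}
The area is finite by \cite{gmt,mendonca}. So each end contains a standard hyperbolic cusp, with $G=e^{-\rho}$ and $\gamma=1$, and Theorem \ref{uniquethm} applies.
\end{proof}

\section{Examples}\label{examplesection}
\subsection{Complete surfaces determined by their metrics}
Rigidity spreads from a cusp to the rest of a surface of revolution. In the next statement, nothing beyond $K<0$ is assumed at the other end.

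\begin{proposition}
Let $g=\dd\rho^2+G(\rho)^2\dd\sigma^2$ be a metric on $\real\times\real/2\pi{\mathbb Z}$ with $K<0$, whose restriction to $\rho\ge0$ is a cusp satisfying \eqref{slow}. Up to congruence, its isometric immersions into $\real^3$ are the maps \eqref{revolution} for the integers $m$ with
\[
2\pi m\ge\int|K|\,\dd A .
\]
In particular, $g$ has an isometric embedding if and only if $\int|K|\,\dd A\le2\pi$, and the embedding is then unique.
\end{proposition}
\begin{proof}
The function $G_\rho$ increases strictly to $0$, and $\int|K|\,\dd A=2\pi\sup|G_\rho|$. So the condition on $m$ says that $|G_\rho|<m$ everywhere, and then \eqref{revolution} is globally defined.

Conversely, any isometric immersion has $(P,Q)$ given by \eqref{model} on a maximal interval $\rho>\rho_*$, for some integer $m$. Suppose that $\rho_*$ is finite. Since $|\II(e_1,e_1)|=Gk^2P_0$ stays bounded as $\rho\to\rho_*$, we have $|G_\rho(\rho_*)|<m$. Then $P$ and $Q$ are defined near $\rho_*$, and the estimate \eqref{gronwall}, with $T=\rho_*$, shows that \eqref{model} holds on a larger interval. Hence $\rho_*=-\infty$.
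\end{proof}

\subsection{A cusp with many embeddings}
If $\gamma$ changes sign, parametric resonance can produce decaying solutions, and uniqueness can fail.

\begin{proposition}
There are cusps, with $K$ as close to $-1$ as we please and $|\nabla K|\le17|K|$, that have a continuum of pairwise non-congruent germs of isometric embeddings at infinity.
\end{proposition}
\begin{proof}
Let $n$ be a large integer, and put $k=1+(4/n)\sin2n\rho$. The backward flow of $\kappa_\rho=\kappa^2-k^2$ preserves $[1-4/n,1+4/n]$, so there is a solution in this interval with period $\pi/n$. Then $G=\exp(-\int\kappa\,\dd\rho)$ defines a cusp with the stated bounds, and $\gamma=1-4\cos2n\rho+O(1/n)$. For $p=P-1$ and $q=Q-1$, the system \eqref{system} reads
\begin{equation}\label{pq}
\begin{aligned}
p_\rho-kp_\sigma-\gamma(p-q)&=kq\,p_\sigma-\mu P^2Q,\\
q_\rho+kq_\sigma-\gamma(q-p)&=-kp\,q_\sigma-\mu PQ^2 .
\end{aligned}
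\end{equation}

We first set the right hand sides to zero. Let $\varphi=n\rho-(2/n)\cos2n\rho$, so that $\varphi'=nk$. The substitution
\[
p+q=(z_1\sin\varphi+z_2\cos\varphi)\cos n\sigma,\qquad p-q=(z_1\cos\varphi-z_2\sin\varphi)\sin n\sigma
\]
reduces the linear system to
\[
z'=\gamma\begin{pmatrix}1+\cos2\varphi&-\sin2\varphi\\-\sin2\varphi&1-\cos2\varphi\end{pmatrix}z .
\]
Its monodromy over the period $\pi/n$ is $\mathrm{Id}+(\pi/n)\,\mathrm{diag}(-1,3)+O(n^{-2})$. So the linear system has a real solution $(p_1,q_1)\ne0$ which is $e^{-\lambda_1\rho}$ times a function of period $2\pi/n$ in $\rho$, with $\lambda_1=1+O(1/n)$. Similarly, $\mu$ is $e^{-\lambda_2\rho}$ times a periodic function, with $\lambda_2=2+O(1/n)$.

Call a finite sum of terms $\rho^je^{-\lambda\rho}w(\rho)e^{il\sigma}$, with $w$ smooth and of period $2\pi/n$, a function \emph{of order} $\lambda$. By Floquet's theorem, applied to each Fourier mode, the linear system with a right hand side of order $\lambda$ has a solution of order $\lambda$. Start from $t(p_1,q_1)$, where $t\in\real$, and repeatedly remove the error of lowest order in \eqref{pq}. A correction of order $\lambda$ creates errors only of order at least $\lambda+\lambda_1$, and all orders lie in the discrete semigroup generated by $\lambda_1$ and $\lambda_2$. This produces a formal solution.

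We sum it by Borel's method, cutting off the $j$-th correction outside $\{\rho\ge\rho_j\}$, where $\rho_j\to\infty$ sufficiently fast. The sum satisfies \eqref{pq} up to negligible errors. Lemma \ref{cauchylemma} then gives an exact solution with
\[
(P,Q)=(1,1)+t\,(p_1,q_1)+o(e^{-\lambda_1\rho}).
\]
By Lemma \ref{closinglemma}, it belongs to an embedding of a subcusp. Different values of $t$ give different $(P,Q)$ on every subcusp, and hence non-congruent embeddings.
\end{proof}

\end{document}
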